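\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Damped and Undamped Acoustic Spin Modes:\\
Antiferromagnetic Quantum Wells with Nonlocal Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the intersubband spin response of a double
quantum well with interwell antiferromagnetic order, in a conserving
approximation that retains the momentum dependence of exchange.
For a general screened interaction, the long-wavelength
Nambu-Goldstone line shape is fixed by three constants and the Landau
response function of the quasiparticles. This form gives an exact count
of the undamped acoustic modes. For a class of interactions that
describes closely spaced Coulomb layers, we also obtain the response at
all wave vectors and frequencies. The contact model of Radtke and
Das Sarma, in which two modes were reported, proves to have a third,
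which is acoustic and undamped. For closely spaced repulsive layers,
in contrast, stability excludes such a mode at every wave vector.
\end{abstract}
\maketitle

When a metal breaks a continuous symmetry, its Nambu-Goldstone (NG)
modes share the low-energy spectrum with particle-hole excitations.
The two are most strongly mixed when both disperse linearly, as they do
in an antiferromagnet. Goldstone's theorem then guarantees low-lying
spectral weight, but does not say whether this weight forms one sharp
line, several lines, or a broad resonance.

Double quantum wells are a simple setting for this question.
Their intersubband spin-density excitation was predicted to soften at
low density~\cite{DT}, leading to a phase with opposite spin
polarizations in the two wells~\cite{TRD}. Later calculations treated
asymmetric wells~\cite{RDM} and, within density-functional theory, the
modes of spin-polarized phases~\cite{BPR}. Inelastic light scattering
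(ILS) has shown soft spin modes in the quantum Hall
regime~\cite{Pellegrini}, although a search in zero field found no
instability~\cite{Plaut}.

The modes of the zero-field antiferromagnet were computed by Radtke and
Das Sarma~\cite{RD}. They used a contact interaction with its
intrasubband matrix elements set to zero and inverted a $16\times16$
polarizability numerically. They found an undamped optical mode and a
damped NG mode carrying most of the weight, and they expected this
pattern to hold for other interactions. For N\'eel metals the damping is
known to be of the same order as the frequency~\cite{SCS}. Its scaling
form, together with the stiffness and spectral weight, has been derived
for the Hubbard interaction~\cite{BM,Bonetti}, for which zero spin sound
has also been discussed~\cite{Tsuruta}. To our knowledge, neither the
line shape nor the number of undamped acoustic modes has been determined
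for momentum-dependent exchange.

In this paper, we obtain three results within the conserving
approximation of Ref.~\cite{RD}. First, for a general screened
interaction, we derive the long-wavelength line shape,
Eq.~(\ref{shape}), and count its undamped modes, Eq.~(\ref{count}).
Second, for a subband-independent interaction of any range plus a general
contact term, we solve for the response at all wave vectors,
Eqs.~(\ref{perp}) and (\ref{par}). Third, we show that the model of
Ref.~\cite{RD} has an additional undamped acoustic mode throughout its
antiferromagnetic phase, whereas stable repulsive wells satisfying
Eq.~(\ref{cond}) have none. As in that work, the ordered state is taken
as given.

We consider the lowest two subbands of a reflection-symmetric well at
zero temperature and density $n$. With $\hbar=1$, the one-body
Hamiltonian is $\epsilon_k-\Delta\tau_z/2$, where $\epsilon_k=k^2/2m$
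and $\Delta>0$. The Pauli matrices $\tau$ and $\sigma$ act on subband
and spin. The interaction $w({\bf R},{\bf R}')$ in the exchange diagrams
is spin independent, reflection symmetric, and homogeneous and isotropic
in the plane. Its subband matrix elements are bounded Lipschitz functions
of momentum transfer, as they are for contact and statically screened
Coulomb interactions. The Hartree diagrams may contain a different,
unscreened interaction without spoiling the conservation laws~\cite{BK}.

The Hartree-Fock density matrix $\hat f$ is homogeneous and isotropic in
the plane, has real subband spinors, and commutes with $\sigma_z$.
It is invariant under reflection of the well combined with spin reversal.
The order parameter is the density
$M=\langle\tau_x\sigma_z\rangle\neq0$. The lower, spin-degenerate band is
filled to $k_F$, and the upper band lies above the Fermi level.
We write $v_F$ for the Hartree-Fock Fermi velocity, and define
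$N_F=k_F/2\pi v_F$, $N_0=m/2\pi$, and $E_F=k_F^2/2m=n/2N_0$.
We call the state stable if the second variation of its energy in the
spin-flip channel is positive, apart from global spin
rotations~\cite{Thouless}. This includes strict positivity of the
long-wavelength coefficients $\rho_s$ and $1+F_l$ introduced below.

Depolarized ILS probes the responses $\chi_\perp$ and $\chi_\parallel$
of the densities $\tau_x\sigma_x$ and $\tau_x\sigma_z$. Our sign
convention makes static responses positive. We begin with $\chi_\perp$,
to which Hartree diagrams do not contribute. The linearized
time-dependent Hartree-Fock equation for a spin-flip fluctuation
$\delta\rho$ has the kernel
\begin{equation}
({\cal K}\delta\rho)_{\mu\nu}
=\frac{E_\mu-E_\nu-\omega}{f_\nu-f_\mu}\,\delta\rho_{\mu\nu}
+\Sigma[\delta\rho]_{\mu\nu}.
\label{kernel}
\end{equation}
Here $\nu$ is an up-spin state of momentum ${\bf k}$, $\mu$ is a
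down-spin state of momentum ${\bf k}+{\bf q}$, and only pairs with
$f_\mu\ne f_\nu$ occur. The exchange term is
$\Sigma[\delta\rho]({\bf R},{\bf R}')
=-w({\bf R},{\bf R}')\delta\rho({\bf R},{\bf R}')$.
With $Q=e^{i{\bf q}\cdot{\bf r}}\sigma_-$ and the trace per unit area as
inner product,
$\chi_\perp=2\langle\tau_xQ|{\cal K}^{-1}|\tau_xQ\rangle$.

The singular part of ${\cal K}^{-1}$ can be isolated by a local spin
rotation, a standard device for Goldstone modes~\cite{WV,Bonetti}.
Let $Z=[Q,\hat f]$. Since $w$ is invariant under such rotations,
$\Sigma[Z]=[Q,\Sigma[\hat f]]$. This term cancels the exchange part of
$E_\mu-E_\nu$ in Eq.~(\ref{kernel}), so that
\begin{gather}
{\cal K}Z=j\equiv
(\epsilon_{{\bf k}+{\bf q}}-\epsilon_{\bf k}-\omega)\,Q,
\nonumber\\
\langle Z|{\cal K}|Z\rangle=n\epsilon_q,\qquad
\langle\tau_xQ|Z\rangle=M.
\label{ward}
\end{gather}
We have used $\langle Q|Z\rangle=n_\uparrow-n_\downarrow=0$.

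Now let $q\to0$ at fixed $s=\omega/v_Fq$. We decompose $\delta\rho$ into
a multiple of $Z$, an interband part orthogonal to $Z_{q=0}$, and an
intraband part. Let ${\cal R}$ be the restriction of ${\cal K}$ to the
last two. Because $j=O(q)$, block inversion gives, to leading order,
\begin{equation}
\chi_\perp\simeq
\frac{2M^2}{n\epsilon_q-\langle j|{\cal R}^{-1}|j\rangle},
\label{schur}
\end{equation}
and only the $q\to0$ limit of ${\cal R}^{-1}$ is needed.
(The frequency is not conjugated in these brackets.)

We eliminate the interband part first. At $q=\omega=0$ its kernel is
isotropic, and by stability it is positive and invertible. Its source
$({\bf k}\cdot{\bf q}/m-\omega)Q$ has a term of angular momentum one and
a term of angular momentum zero, which do not mix. The interband
contribution to $\langle j|{\cal R}^{-1}|j\rangle$ is therefore
$\rho_1q^2+\chi_0\omega^2$, with constants $\rho_1$ and $\chi_0$.
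We have $\chi_0>0$ because the interband part of $Q$ is nonzero and
orthogonal to $Z_{q=0}$.

By the same symmetry, the elimination leaves an intraband source
$v_Fq\,\Gamma$ on the Fermi circle, where
$\Gamma=b_1\cos\varphi-b_0s$. The constants $b_{0,1}$ are real, and
$\varphi$ is measured from ${\bf q}$. It also leaves an interaction
$F/N_F$, the sum of the exchange term and the second-order term from
virtual interband pairs. The eigenvalues $F_l=F_{-l}$ of $F$ on
$e^{il\varphi}$ are the Landau parameters. Both terms are negative
semidefinite when $w\ge0$, so
\begin{equation}
w\ge0\quad\Longrightarrow\quad F_l\le0\ \text{ for all } l.
\label{sign}
\end{equation}

For $s\notin[-1,1]$, the bare intraband propagator tends, as a bounded
measure, to $N_F\Omega\,d\varphi/2\pi$ on the Fermi circle, with
$\Omega=\cos\varphi/(\cos\varphi-s)$. The kernel and source are
continuous, so this limit can be taken term by term in the Fredholm
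series. The intraband contribution is then
$N_Fv_F^2q^2\langle\Gamma|(\Omega^{-1}+F)^{-1}|\Gamma\rangle$,
where the brackets now denote angular averages.

Although infinitely many Landau parameters enter, the $\cos\varphi$ part
of the source can be removed exactly. Since
$(\Omega^{-1}+F)\cos\varphi=(1+F_1)\cos\varphi-s$, we have
\begin{equation}
\Gamma=\frac{b_1}{1+F_1}(\Omega^{-1}+F)\cos\varphi-\eta s,
\end{equation}
with $\eta=b_0-b_1/(1+F_1)$. The cross terms are proportional to
$\langle\cos\varphi\rangle=0$. Hence
\begin{gather}
\langle\Gamma|(\Omega^{-1}+F)^{-1}|\Gamma\rangle
=\frac{b_1^2}{2(1+F_1)}+\eta^2s^2\Phi(s),\nonumber\\
\Phi(s)=\langle1|(\Omega^{-1}+F)^{-1}|1\rangle .
\end{gather}
The function $\Phi$ is the usual response function of a two-dimensional
Fermi liquid. The first term only changes the stiffness, which becomes
$\rho_s=n/2m-\rho_1-N_Fv_F^2b_1^2/[2(1+F_1)]$.
Equation~(\ref{schur}) now gives our first result,
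\begin{equation}
\chi_\perp(q,\omega)\simeq
\frac{2C}{c^2q^2-\omega^2\,[1+\kappa\,\Phi(\omega/v_Fq)]},
\label{shape}
\end{equation}
where $C=M^2/\chi_0$, $c^2=\rho_s/\chi_0$, and
$\kappa=N_F\eta^2/\chi_0\ge0$.

By an undamped acoustic mode we mean a pole of Eq.~(\ref{shape}) with
$s>1$, outside the particle-hole continuum. Each such mode has two
degenerate polarizations. To count them, we put the kinetic equation in
Hermitian form, as in the theory of zero sound~\cite{Mermin}.
Let $T=(1+F)^{1/2}\cos\varphi\,(1+F)^{1/2}$. Then
$(1+F_0)\Phi=\langle1|T(T-s)^{-1}|1\rangle$. Since $T$ is odd under
$\varphi\to\varphi+\pi$,
\begin{equation}
\Phi(s)=\frac1{1+F_0}\int\frac{t^2\,d\mu(t)}{t^2-s^2},
\label{spec}
\end{equation}
with $\mu$ a probability measure. As $F$ is compact, the only
singularities of $\Phi$ for $s>1$ are isolated poles. Let $N_p$ be their
number, and suppose $\kappa>0$.

By Eq.~(\ref{spec}), the function $c^2/v_F^2s^2-1-\kappa\Phi(s)$
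decreases strictly between these poles. It tends to $+\infty$ just above
each pole, to $-\infty$ just below, and to $-1$ at large $s$.
It thus has exactly one zero in the interval following each pole.
It has one more in the interval beginning at $s=1$ if and only if it
starts out positive. The number of undamped acoustic modes is therefore
\begin{equation}
N=\begin{cases}
N_p+1,& c^2>v_F^2\,[1+\kappa\Phi(1^+)],\\
N_p,&\text{otherwise}.
\end{cases}
\label{count}
\end{equation}
If $N_p$ is infinite, so is $N$. The zeros are simple, and so each
persists at small nonzero $q$. For $w\ge0$, Eq.~(\ref{sign}) gives
$\|T\|\le1$ and $N_p=0$. \emph{A repulsive interaction thus supports at
most one undamped acoustic mode, whatever its range and whatever the
well separation.}

To evaluate the constants and reach finite $q$, we now specialize to
\begin{multline}
H_{\rm int}=H_v+\int d^2r\,\bigl[\,Un_\uparrow n_\downarrow
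+(U-V)P_\uparrow P_\downarrow\\
+W(n_\uparrow P_\downarrow+P_\uparrow n_\downarrow)
+VX_\uparrow X_\downarrow\bigr].
\label{model}
\end{multline}
Here $n_\sigma$, $P_\sigma$, and $X_\sigma$ are the densities of $1$,
$\tau_z$, and $\tau_x$ for spin $\sigma$. The integral is the contact
interaction with all of its matrix elements kept:
$V=V_{01}>0$, $U=(V_{00}+V_{11}+2V_{01})/4>0$, and
$W=(V_{00}-V_{11})/4$. The term $H_v$ is a subband-independent
interaction of any range, equal to $v(q)$ in exchange diagrams and to
$v_H(q)$ in Hartree diagrams.

Reference~\cite{RD} treats the case $v=v_H=V_{00}=V_{11}=0$.
For two thin layers a distance $d$ apart, the intralayer Coulomb
interaction exceeds the interlayer one by
$2\pi e^2(1-e^{-qd})/\varepsilon q$, which is constant to first order in
$qd$. Closely spaced layers are thus described by Eq.~(\ref{model}) with
$v$ the interlayer interaction and
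$V_{00}=V_{11}=V_{01}=\pi e^2d/\varepsilon$.

The self-consistent state has the momentum-independent occupied spinors
$a_{\uparrow,\downarrow}=(\cos\frac\theta2,\pm\sin\frac\theta2)$.
The empty spinors are
$b_{\uparrow,\downarrow}=(\mp\sin\frac\theta2,\cos\frac\theta2)$.
To verify this, note that exchange through $v$ only lowers the occupied
band by $e_k=\int'v({\bf k}-{\bf k}')$, where $\int'$ denotes
$\int d^2k'/(2\pi)^2$ over the Fermi disk. Up to a constant, the
remaining mean field is
\[
-\tfrac12[\Delta-nW-n(U-V)\cos\theta]\,\tau_z
\mp\tfrac12nV\sin\theta\,\tau_x .
\]
It has the stated eigenvectors, with splitting $G$, when
\begin{equation}
U\cos\theta+W=p\equiv\Delta/n,\qquad G=nV.
\label{gap}
\end{equation}
The response will involve three combinations of the couplings,
\begin{gather}
J=V-U\sin^2\theta,\qquad\lambda=p\sin\theta,\nonumber\\
I=U\cos^2\theta+2W\cos\theta+U-V.
\end{gather}
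Direct substitution shows that
\begin{equation}
I+J=2p\cos\theta,\quad
UI=p^2+\tfrac14(V_{00}V_{11}-V^2).
\label{ident}
\end{equation}

Because the spinors do not depend on momentum, the ladder built from $v$
does not mix pairs with different band labels. It dresses the intraband
bubble into $\Pi(q,\omega)$, the single-spin ladder response of an
ordinary electron gas with interaction $v$. It dresses the two interband
bubbles into $L_\pm=L(q,\pm\omega)$, where
\begin{equation}
L=\langle1|(G+\epsilon_q+{\bf k}\cdot{\bf q}/m+{\cal L}-\omega)^{-1}
|1\rangle .
\label{L}
\end{equation}
This inner product is the integral over the Fermi disk, so
$\langle1|1\rangle=n/2$, and
$({\cal L}\psi)_{\bf k}=\int'v({\bf k}-{\bf k}')
(\psi_{\bf k}-\psi_{{\bf k}'})$.
For $v=0$,
\begin{equation}
L=\frac{n}{z+\sqrt{z^2-v_F^2q^2}},\qquad z=G+\epsilon_q-\omega,
\label{free}
\end{equation}
with the root behaving as $z$ at infinity. In that case $\Pi$ is
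$L_++L_-$ evaluated at $G=0$.

The contact terms see only momentum-integrated amplitudes. In the
spin-flip channel, let $A$ be the intraband amplitude, and let $X$ and
$Y$ be the sum and difference of the two interband amplitudes.
The spinors above give the spin-flip densities of $1$, $\tau_z$, and
$\tau_x$ as $A\cos\theta+Y\sin\theta$, $A$, and $X$, respectively.
The contact tensor is symmetric in all four subband indices. Its
exchange term is therefore minus the quadratic form in
Eq.~(\ref{model}), evaluated on these three densities. Adding the
inverse dressed bubbles, we find the inverse response in the basis
$(X,Y,A)$:
\begin{equation}
\begin{pmatrix}
\alpha&\beta&0\\ \beta&J+\alpha&-\lambda\\ 0&-\lambda&\Pi^{-1}-I
\end{pmatrix}.
\label{matrix}
\end{equation}
Here $\alpha=(L_+^{-1}+L_-^{-1})/4-V$ and
$\beta=(L_-^{-1}-L_+^{-1})/4$. Thus, for all $q$ and $\omega$,
\begin{equation}
\chi_\perp=\frac{2}{\alpha-\beta^2/(\alpha+J_*)},\quad
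J_*=J-\frac{\lambda^2}{\Pi^{-1}-I}.
\label{perp}
\end{equation}

A longitudinal probe changes $n_\sigma$ and $P_\sigma$ equally for the
two spins, and changes $X_\sigma$ oppositely. For up spins, an intraband
amplitude $A$ and a summed interband amplitude $B$ give $\delta n=A$,
$\delta P=A\cos\theta-B\sin\theta$, and
$\delta X=A\sin\theta+B\cos\theta$. Substitution in Eq.~(\ref{model})
gives the form $(2v_H+I)A^2-2\lambda AB-JB^2$. With $\Lambda=L_++L_-$
and ${\bf e}=(\sin\theta,\cos\theta)$, we obtain
\begin{equation}
\chi_\parallel=2\,{\bf e}
\begin{pmatrix}\Pi^{-1}+2v_H+I&-\lambda\\
-\lambda&\Lambda^{-1}-J\end{pmatrix}^{-1}{\bf e}^{T}.
\label{par}
\end{equation}
Equations~(\ref{perp}) and (\ref{par}) reduce the coupled integral
equations to the two scalar functions $\Pi$ and $L$. Both are elementary
for any pure contact interaction.

The optical mode follows at once. As $q\to0$ at fixed $\omega$,
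$\Pi=O(q^2)$, so $A$ drops out even for $v_H\propto1/q$.
Since ${\cal L}1=0$, we also have $\Lambda\to nG/(G^2-\omega^2)$.
Therefore
\begin{equation}
\chi_\parallel\to\frac{2nG\cos^2\theta}{\omega_0^2-\omega^2},
\qquad\omega_0=n\sqrt{UV}\sin\theta .
\label{optical}
\end{equation}
Neither its frequency nor its weight depends on $v$ or $v_H$.

In the acoustic regime, second-order perturbation theory about the
constant function in Eq.~(\ref{L}) gives
$n/2L=G-\omega+Dq^2+O(q^3)$, with
\begin{equation}
D=\frac1{2m}-\frac2{nm^2}\langle k_x|(G+{\cal L})^{-1}|k_x\rangle .
\end{equation}
For $v=0$ this is $D=(1-E_F/G)/2m$. Inserting
$\alpha\simeq Dq^2/n$ and $\beta\simeq\omega/n$ in Eq.~(\ref{perp}), and
using $J/J_*=1+(\lambda^2/J)/(\Pi^{-1}-I-\lambda^2/J)$, we recover
Eq.~(\ref{shape}) with
\begin{gather}
C=n^2J,\qquad c^2=nJD,\qquad\kappa=N_F\lambda^2/J,\nonumber\\
F_l=-N_F\,[\,v_l+\delta_{l0}(I+\lambda^2/J)\,].
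\label{const}
\end{gather}
The $v_l$ are the angular harmonics of $v$ on the Fermi circle.
Differentiating $e_k$ gives $N_F^{-1}=N_0^{-1}+v_1$.
Stability requires $J>0$ and $D>0$, and then $\kappa>0$.

Consider first the model of Ref.~\cite{RD}. With $g=N_0V$, its
antiferromagnetic state has $g>1/2$ and $\cos\theta=2\Delta/nV<1$.
Only $F_0$ is nonzero, and Eq.~(\ref{const}) becomes
\begin{gather}
F_0=\frac{g\sin^2\theta}{2(1+\cos^2\theta)},\qquad
\kappa=F_0\cos^2\theta,\nonumber\\
c^2/v_F^2=(1+\cos^2\theta)(2g-1)/8 .
\end{gather}
Put $s^2=(u+1)^2/4u$, so that the physical sheet is $|u|>1$.
Then $\langle\Omega\rangle=1-s/\sqrt{s^2-1}=-2/(u-1)$, and
$\Phi=-2/(u-1-2F_0)$. Because $F_0$ is \emph{positive}, $N_p=1$.
Moreover, $1+\kappa\Phi(1^+)=1+\cos^2\theta$. Equation~(\ref{count}) now
shows that \emph{this model has exactly one undamped acoustic mode for
$1/2<g\le9/2$, and exactly two for $g>9/2$, at every density in the
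ordered state}~\cite{note}.

All of its acoustic poles, damped or not, are roots of the cubic
\begin{multline}
(u+1)^2(u-1-g\sin^2\theta)\\
=(g-\tfrac12)\,u\,[(1+\cos^2\theta)(u-1)-g\sin^2\theta].
\end{multline}
For example, take $g=1$, the coupling used in Ref.~\cite{RD}, and
$\cos^2\theta=22/41$, which is $1.37$ times the critical density.
The cubic factors as $(2u-3)(41u^2+52u+40)=0$. The complex roots give
the damped NG mode, $s\approx0.423-0.006i$. The real root gives the new
mode, $s=5/\sqrt{24}\approx1.02$. It lies so close to the continuum that
it is easily hidden in a broadened spectrum.

The positive $F_0$ comes from setting $V_{00}=V_{11}=0$. For a contact
repulsion in an actual well, $V_{ij}\propto\int\phi_i^2\phi_j^2\,dz$,
where $\phi_i$ are the subband wave functions. The Schwarz inequality
then requires $V_{00}V_{11}\ge V_{01}^2$. We therefore turn to repulsive
interactions. We assume that $v(r)\ge0$, that $v(q)$ is nonnegative and
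nonincreasing, and that
\begin{equation}
V_{00}V_{11}\ge V_{01}^2,\qquad n(V_{11}-V_{00})\le2\Delta .
\label{cond}
\end{equation}
These conditions hold for closely spaced layers with
$v(q)\propto e^{-qd}/(q+q_s)$ and any screening wave vector $q_s>0$.
Let $\omega_1(q)$ be the top of the intraband continuum, and let
$\omega_2(q)$ be the interband threshold, the bottom of the spectrum of
$G+\epsilon_q+{\bf k}\cdot{\bf q}/m+{\cal L}$. Since ${\cal L}\ge0$,
$\omega_2(0)=G$. We now show that \emph{in a stable state $\chi_\perp$
has no pole with $\omega_1<\omega<\omega_2$, at any $q$.}

The first step is to bound $J_*$ in this window. Split the intraband
ladder into parts even and odd under ${\bf k}\to-{\bf k}-{\bf q}$.
Let $h_\pm$ be their static kernels on the region
$k<k_F<|{\bf k}+{\bf q}|$. Eliminating the odd part gives
$\Pi=2\langle1|(h_+-\omega^2h_-^{-1})^{-1}|1\rangle$.
We have $h_\pm\le\omega_1$ because $v(r)\ge0$, and $h_->0$ by stability.
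Hence $\Pi<0$ for $\omega>\omega_1$. Equations~(\ref{ident}) and
(\ref{cond}) give $I\ge p^2/U$, and so
\begin{equation}
0<J<J_*<J+\lambda^2/I\le J+U\sin^2\theta=V .
\label{Jbound}
\end{equation}

The second step is to bound the frequency of a pole. A pole requires
$\alpha(\alpha+J_*)=\beta^2$. Below $\omega_2$, $L$ is positive and
increasing in $\omega$. Thus $\beta>0$, and
\[
\alpha+\beta=\frac1{2L(q,-\omega)}-V>\frac1{2L(q,0)}-V\ge0 .
\]
The last inequality is the positivity of the matrix (\ref{matrix}) at
$\omega=0$. If $\alpha\le0$, it follows that
$\alpha(\alpha+J_*)\le\alpha^2<\beta^2$, and there is no pole.
At a pole, therefore, $\alpha>0$, and Eq.~(\ref{Jbound}) gives
$\beta^2<\alpha(\alpha+V)$. Consequently
$\Lambda^{-1}=V+\alpha-\beta^2/(V+\alpha)>V$.
Jensen's inequality applied to Eq.~(\ref{L}) gives
$L_\pm\ge n/[2(G+\epsilon_q\mp\omega)]$. Combining this with
$V\Lambda<1$, we find
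\begin{equation}
\omega^2<\epsilon_q(G+\epsilon_q).
\label{upper}
\end{equation}

The last step is to bound $G$. Since $v(q)\ge0$, we have $v_1\le v_0$.
The condition $1+F_0>0$ then implies $N_0(I+\lambda^2/J)<1$.
From $I\ge p^2/U$ and Eqs.~(\ref{gap}) and (\ref{ident}),
\[
I+\frac{\lambda^2}J\ge\frac{p^2V}{UJ},\qquad UJ\le p\,(p-2W).
\]
It follows that
\begin{equation}
\frac G{2E_F}=N_0V<1+\frac{n(V_{11}-V_{00})}{2\Delta}\le2 .
\label{Gbound}
\end{equation}
The exchange energy $e_k$ is a convolution of two radially nonincreasing
functions, and so is nonincreasing. Therefore
$\omega_1\ge k_Fq/m+\epsilon_q$, which gives
$\omega_1^2>\epsilon_q(4E_F+\epsilon_q)$. Equations~(\ref{upper}) and
(\ref{Gbound}) thus place any pole below $\omega_1$, a contradiction.
In particular, the whole weight of Eq.~(\ref{shape}) lies within the
Landau continuum.

The second condition in Eq.~(\ref{cond}) cannot simply be dropped.
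Take $v=0$, $V_{00}V_{11}=V^2$, and $V_{11}>V_{00}$. Then
$F_0=-gp/(p-2W)$, so for any $g>1/2$ the state is stable when $p$ is
small enough. In this case $1+\kappa/F_0=J/V$, and Eq.~(\ref{count})
gives an undamped mode precisely when $GD>v_F^2$, that is, when $g>5/2$.

We come finally to the intensities measured by ILS. By
Eq.~(\ref{spec}), $s^2[1+\kappa\Phi]$ has a positive imaginary part
whenever $s^2$ does, and $0\le\Phi\le1/(1+F_0)$ for imaginary $s$.
The line shape (\ref{shape}) is therefore analytic in the upper half
plane. Its weight is
${\cal W}=\pi^{-1}\int_0^\infty{\rm Im}\,\chi_\perp\,d\omega
=\pi^{-1}\int_0^\infty\chi_\perp(q,iy)\,dy$, and so
\begin{equation}
\frac C{cq}\Bigl(1+\frac\kappa{1+F_0}\Bigr)^{-1/2}
\le{\cal W}\le\frac C{cq}.
\end{equation}
This holds for general $w$. The optical weight from
Eq.~(\ref{optical}) is the constant $nG\cos^2\theta/\omega_0$.
The dominance of the low-frequency response seen in Ref.~\cite{RD}
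thus grows as $1/q$.

Landau damping need not make this response broad. For small $s$,
$\langle\Omega\rangle\simeq1+is$, and expansion in $\Omega-1$ gives the
familiar form $\Phi\simeq(1+F_0)^{-1}+is(1+F_0)^{-2}$
(cf.\ Ref.~\cite{Klein}). For closely spaced layers,
Eq.~(\ref{const}) gives $\kappa=N_FV\sin^2\theta$ and
$c^2=nVD\cos^2\theta$, with $V\propto d$. Let $d\to0$ at fixed $n$ and
$\theta$, with the $1+F_l$ bounded away from zero. The NG pole then has
\begin{equation}
-\frac{{\rm Im}\,\omega}{{\rm Re}\,\omega}\simeq
\frac{\kappa\,c}{2v_F(1+F_0)^2}\propto d^{3/2},
\end{equation}
and forms a narrow line deep inside the continuum.

In summary, we have derived the long-wavelength intersubband line shape
of an antiferromagnetic double quantum well for a general screened
interaction, and the response at all wave vectors for the interactions
of Eq.~(\ref{model}). The $1/q$ growth of the low-frequency weight is
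common to all of these interactions, but the number of undamped acoustic
modes is not. The truncated contact model always has at least one,
a general repulsive interaction allows at most one, and stable, closely
spaced repulsive layers have none. These statements are exact within
time-dependent Hartree-Fock theory. They do not include dynamical
screening, disorder, or decay into several excitations, and they do not
establish that the phase occurs in a particular sample.

\begin{thebibliography}{99}
\bibitem{DT} S. Das Sarma and P. I. Tamborenea,
Phys. Rev. Lett. {\bf 73}, 1971 (1994).
\bibitem{TRD} P. I. Tamborenea, R. J. Radtke, and S. Das Sarma,
arXiv:cond-mat/9604099.
\bibitem{RDM} R. J. Radtke, S. Das Sarma, and A. H. MacDonald,
arXiv:cond-mat/9707324.
\bibitem{BPR} P. G. Bolcatto, C. R. Proetto, and F. A. Reboredo,
Phys. Rev. B {\bf 67}, 073304 (2003).
\bibitem{Pellegrini} V. Pellegrini {\it et al.},
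Phys. Rev. Lett. {\bf 78}, 310 (1997).
\bibitem{Plaut} A. S. Plaut {\it et al.},
Phys. Rev. B {\bf 55}, 9282 (1997).
\bibitem{RD} R. J. Radtke and S. Das Sarma, arXiv:cond-mat/9512145.
\bibitem{SCS} S. Sachdev, A. V. Chubukov, and A. Sokol,
Phys. Rev. B {\bf 51}, 14874 (1995).
\bibitem{BM} P. M. Bonetti and W. Metzner, arXiv:2202.05660.
\bibitem{Bonetti} P. M. Bonetti, arXiv:2204.04132.
\bibitem{Tsuruta} A. Tsuruta, K. Hattori, R. Ohta, and K. Miyake,
J. Phys. Soc. Jpn. {\bf 79}, 084710 (2010).
\bibitem{BK} G. Baym and L. P. Kadanoff, Phys. Rev. {\bf 124}, 287
(1961); G. Baym, Phys. Rev. {\bf 127}, 1391 (1962).
\bibitem{Thouless} D. J. Thouless, Nucl. Phys. {\bf 21}, 225 (1960).
\bibitem{WV} H. Watanabe and A. Vishwanath, arXiv:1404.3728.
\bibitem{Mermin} N. D. Mermin, Phys. Rev. {\bf 159}, 161 (1967).
\bibitem{note} For $v=0$ and $G>E_F$, Eq.~(\ref{free}) gives
$\alpha(q,0)>0$ and $0<\Pi(q,0)\le N_0$ at all $q>0$. Spin-flip
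stability then reduces to $J>0$ and $F_0>-1$, which the model of
Ref.~\cite{RD} satisfies for all $g>1/2$. Equation~(\ref{par}) shows
that this model is also stable against long-wavelength density
fluctuations only if $N_0^{-1}+2v_H>V/2$. The range $g>2$ therefore
requires a Hartree term, which does not alter $\chi_\perp$.
\bibitem{Klein} A. Klein, D. L. Maslov, L. P. Pitaevskii, and
A. V. Chubukov, arXiv:1908.04800.
\end{thebibliography}
\end{document}
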